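\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A proof of Lamm's Conjecture on symmetric diagrams of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many crossings are needed to display a strong inversion of a knot as a half-turn about a line of the projection plane. {\bf Lamm's Conjecture} lists the two-bridge knots for which this can be done on a minimal diagram. We prove the conjecture in a quantitative form.

An explicit integer $d$, the defect, is attached to each two-bridge knot. No extra crossing is needed if $d=0$. Otherwise the number of extra crossings lies between $(d+2)/3$ and $d$. This also determines the knots which need exactly one extra crossing. The upper bound is shown to be exact on a family where $d$ is unbounded.
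\end{abstract}

\section{Introduction}

A {\bf strong inversion} of a knot $K\subset S^3$ is an orientation preserving involution $\tau$ of $S^3$ such that $\tau(K)=K$ and such that the circle of fixed points, the {\bf axis}, meets $K$ in two points. Pairs $(K,\tau)$ are considered up to orientation preserving equivariant diffeomorphism.

\begin{definition}
A diagram of $(K,\tau)$ is {\bf transvergent} if $\tau$ is the half-turn about a line of the projection plane. The least number of crossings of such a diagram is denoted by $c_t(K,\tau)$. Its minimum over all strong inversions of $K$ is the {\bf equivariant crossing number} $c_t(K)$.
\end{definition}

Clearly $c_t(K)\geq c(K)$, where $c(K)$ is the ordinary crossing number. For a prime alternating knot, equality means that some alternating diagram is transvergent.

Two-bridge knots $K(p,q)$ are all alternating and strongly invertible, and Makoto Sakuma classified their inversions in \cite{Sakuma}. Christoph Lamm introduced $c_t$ in his tabulation of symmetric diagrams \cite{Lamm}. Write $[m_1,\dots,m_k]=m_1+1/[m_2,\dots,m_k]$. The following statement is his Conjecture 4.2.

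\medskip
{\bf Lamm's Conjecture.} Let $K$ be a two-bridge knot with $c_t(K)=c(K)$. Then $K$ or its mirror image is given by a continued fraction $[m_1,\dots,m_k]$ with positive terms such that either:
\\ 1) $k$ is even and $m_2,m_4,\dots,m_k$ are even; or
\\ 2) $k$ is odd and the terms form a palindrome with odd central term.
\medskip

Lamm proved the converse \cite[Proposition 4.1]{Lamm} and proposed to study the knots with $c_t=c+1$. Nanasawa \cite{Nanasawa} gave an algorithmic upper bound for $c_t$, by minimising over two standard types of diagram. Lower bounds are harder, since all transvergent diagrams compete. Soria verified by computer that $c_t(6_3)=7$, as reported in \cite{Lisca}. The closest work to ours is that of Paolo Lisca \cite{Lisca}. Using the flyping theorem he proved that $c_t=c+1$ for the knots $[m,1,1,n]$ with $m,n\geq2$ of the same parity, which confirms the conjecture for this family.

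To state our result, consider the three maps
$$L(x)=x+1,\qquad R(x)=\frac{x}{2x+1},\qquad M(x)=\frac{x+1}{2x+1}.$$
Every positive reduced fraction $x$ with even denominator is the image of $1/2$ under exactly one word in $L$, $R$, $M$. We call it the {\bf canonical word} of $x$. The number $d(x)$ of its letters $M$ is the {\bf defect} of $x$. The fraction $x=p/q$ also determines a strong inversion $\tau_x$ of $K(p,q)$. All this is explained in Section 2.

\begin{theorem}\label{main}{(Defect Theorem)}
Let $x=p/q>1$ with $q$ even. Put $K=K(p,q)$ and $d=d(x)$.
\\ i) If $d=0$, then $c_t(K,\tau_x)=c(K)$. If $d\geq1$, then
$$c(K)+\frac{d+2}{3}\ \leq\ c_t(K,\tau_x)\ \leq\ c(K)+d .$$
In particular the upper bound is exact for $d\leq2$.
\\ ii) The upper bound is also exact if every letter $R$ of the canonical word stands next to a letter $L$.
\end{theorem}

Lamm's Conjecture follows, together with the complete list of two-bridge knots with $c_t=c+1$. We also find that $c_t-c$ is unbounded. We do not know whether the upper bound is exact for every $x$.

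The lower bound comes from an equivariant version of the argument of Kauffman, Murasugi and Thistlethwaite for alternating diagrams (see \cite[Chapter 5]{Lickorish}). We apply it to a coloured bracket of the quotient $\theta$-curve.

\medskip
{\bf Plan of the paper.}

Section 2 introduces the canonical word and proves the upper bound.
\\
Section 3 defines the bracket of the quotient and gives a state sum for it.
\\
Section 4 derives bounds on the numbers of crossings. They hold for every strongly invertible knot.
\\
Section 5 computes the degrees of the bracket for two-bridge knots. Part i) of the Defect Theorem and Lamm's Conjecture are proved there.
\\
Section 6 proves part ii) with the help of a checkerboard surface, and gives examples.

\section{The canonical word of a fraction}

\subsection{Symmetric plats}

Let $g$ be a word in $L^{\pm1}$ and $R^{\pm1}$. We turn it into a vertical braid on four strands, read from the top, by substituting $\sigma_2$ for $L$ and $(\sigma_1\sigma_3)^{-1}$ for $R$. Our convention is that the $A$-smoothing of $\sigma_i$ consists of two vertical arcs.

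At the top we join the ends $1,2$ and the ends $3,4$. At the bottom we join the ends $2,3$ and the ends $1,4$. The result is the {\bf symmetric plat} of $g$. It is a transvergent diagram whose axis runs between the second and third strands. It represents the two-bridge knot with fraction $x=g(\infty)$, and the denominator of $x$ is even. Changing all crossings replaces $x$ by $-x$.

For any pair $(K,\tau)$, the quotient $S^3/\tau$ is a 3-sphere. It contains the image $O$ of the axis and the image $k$ of $K$, which is an arc with both ends on $O$. The $\theta$-curve $O\cup k$, with $k$ distinguished, determines $(K,\tau)$ by a double branched covering.

For a symmetric plat, the quotient is built on a braid with three strands, the first of which lies in $O$. In this braid $L$ becomes $\sigma_1^2$ and $R$ becomes $\sigma_2^{-1}$. The two strands of $k$ are joined at the top, and they end on $O$ at the bottom.

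\begin{lemma}\label{plat}
The pair $(K,\tau)$ given by the symmetric plat of $g$ depends only on $x=g(\infty)$. It does not change if $x$ is replaced by $R^{\pm1}(x)$.
\end{lemma}

{\bf Proof.} The maps $L$ and $R$ generate $\Gamma_0(2)/\{\pm1\}$. This group has the single defining relation $(LR^{-1})^2=1$, and the stabiliser of $\infty$ is generated by $L$.

In the quotient, $(LR^{-1})^2$ is the full twist on three strands. Being central, it can be slid to the top, where a rotation of the caps removes it. A letter $L^{\pm1}$ at the bottom is untwisted at a vertex. A letter $R^{\pm1}$ at the top is untwisted in the cap. None of these moves changes the $\theta$-curve. \hfill$\square$

\medskip
We denote this inversion by $\tau_x$. The part of Sakuma's classification which we need is the following \cite[Proposition 3.6]{Sakuma}.

\begin{theorem}\label{sak}{(Sakuma)}
If $q^2\not\equiv1 \pmod p$, every strong inversion of $K(p,q)$ is given by a symmetric plat.
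\end{theorem}

\subsection{The defect}

\begin{lemma}
Every positive reduced fraction with even denominator is the image of $1/2$ under exactly one word in $L$, $R$, $M$.
\end{lemma}

{\bf Proof.} The three maps send $(0,\infty)$ bijectively onto the disjoint intervals $(1,\infty)$, $(0,1/2)$ and $(1/2,1)$. Their inverses send $p/q$ to $(p-q)/q$, to $p/(q-2p)$ and to $(q-p)/(2p-q)$. On the relevant interval, each inverse keeps the denominator even and decreases $p+q$. We conclude by induction. \hfill$\square$

\medskip
{\bf Comment.} In other coordinates this is the classical ternary tree of Pythagorean triples. See \cite{Romik}.

\medskip
{\bf Notation.} The numbers of letters $L$, $R$, $M$ in the canonical word are denoted by $l$, $r$, $d$. Note that $x>1$ exactly when the word begins with $L$.

\begin{proposition}\label{upper}
Let $x=p/q>1$ with $q$ even, and let $K=K(p,q)$. Then
$$c(K)=2+l+2r+2d\qquad\text{and}\qquad c_t(K,\tau_x)\leq c(K)+d .$$
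\end{proposition}

{\bf Proof.} The positive continued fraction of $x$ gives a reduced alternating diagram, so $c(K)$ is the sum of its terms. This sum equals $2$ for $1/2$. It is unchanged by $x\mapsto1/x$, and $L$ increases it by $1$. Since $R(x)=[0,2,x]$ and $M(x)=[0,1,1,x]$, both $R$ and $M$ increase it by $2$.

Next, $1/2=R(\infty)$ and
\begin{equation}\label{M}
M(x)=L(-R(x)).
\end{equation}
Hence a symmetric plat for $M(x)$ is obtained from one for $x$ by adding a letter $R$, changing all crossings and adding a letter $L$. The canonical word thus produces a symmetric plat with $2+l+2r+3d$ crossings. \hfill$\square$

\medskip
We call it the {\bf canonical plat} of $x$.

\section{The bracket of the quotient}

Throughout Sections 3 and 4, $D$ is a transvergent diagram of an arbitrary pair $(K,\tau)$, and its axis is vertical.

\subsection{Half-diagrams}

Let $a$ be the number of crossings of $D$ on the axis, and let $b$ be the number of crossings to the right of the axis. Thus $D$ has $c(D)=a+2b$ crossings. A crossing on the axis is {\bf positive} if its $A$-smoothing is parallel to the axis, and {\bf negative} otherwise. We write $a=a_++a_-$ accordingly.

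The right half of $D$, together with the axis, gives a diagram of $O\cup k$. At a crossing on the axis, two strands of $K$ make a half-turn about the axis. In the quotient $k$ makes a full turn about $O$, that is, a clasp $\sigma_1^{\pm2}$. We call this clasp a {\bf hook}. It has the sign of the crossing.

\begin{definition}
The {\bf bare arc} is the diagram of $k$ obtained by undoing all the hooks. It lies in the right half-plane and has $b$ crossings. We denote by $\alpha$ and $\beta$ the numbers of closed circles in its all-$A$ and all-$B$ states.
\end{definition}

Closing the bare arc along the axis gives a connected diagram whose extreme states have $\alpha+1$ and $\beta+1$ circles. The dual state lemma \cite[Chapter 5]{Lickorish} therefore gives
\begin{equation}\label{dual}
\alpha+\beta\leq b .
\end{equation}

\subsection{The coloured bracket}

We use the Kauffman bracket of coloured trivalent graphs \cite{KL}. Put
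$$\delta=-A^2-A^{-2},\qquad \Delta_n=(-1)^n\frac{A^{2n+2}-A^{-2n-2}}{A^2-A^{-2}},\qquad \mu_n=(-1)^nA^{n(n+2)} .$$
A curl on an edge of colour $n$ contributes $\mu_n^{\pm1}$. A positive half-twist of two edges of colours $i,j$, fused into an edge of colour $n$, contributes
\begin{equation}\label{twist}
(-1)^{(i+j-n)/2}A^{(n(n+2)-i(i+2)-j(j+2))/2}.
\end{equation}
A full twist thus contributes $\mu_n/(\mu_i\mu_j)$.

Give the colour $2$ to $k$, and give the same large colour $N$ to both halves of $O$. Take the bracket of the quotient diagram, divide it by the bracket of the planar $\theta$-curve with these colours, and multiply by $\mu_2^{a_+-a_-}$. We denote the result by $\langle D\rangle_N$.

The last factor is shared among the hooks. Put $X=A^{4N+4}$. If $O$ and $k$ are fused into the colour $N+h$, where $h\in\{0,\pm2\}$, then a positive hook acts by
\begin{equation}\label{hook}
\mu_{N+h}/\mu_N=A^{h^2}X^{h/2},
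\end{equation}
and a negative hook acts by the inverse.

\subsection{A state sum}

Pull the ends of the bare arc slightly away from the axis. Double the arc, and join the two copies at both ends. We obtain a closed curve $\Gamma$ with $4b$ crossings.

We mark two points $P_1$ and $P_2$, one just inside each end of $\Gamma$. For each hook we also mark the point which is reached from the axis by crossing the two copies of the arc at the place of the hook.

Let $s$ be a Kauffman state of $\Gamma$. It has $|s|$ circles, and $\sigma(s)$ is the number of its $A$-smoothings minus the number of its $B$-smoothings. A {\bf height function} for $s$ assigns an integer $h$ to each complementary region of the circles. It vanishes on the region containing the axis, and it changes by $\pm1$ across each circle. Put
$$\{h\}=XA^{2h}-A^{-2h},\qquad \rho_\pm=-\frac{\{\pm1\}}{\{0\}},\qquad \phi(\pm1)=\pm\frac1{\rho_\pm}.$$
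Note that $\rho_++\rho_-=\delta$. Regarding $A$ and $X$ as independent variables, we define
\begin{equation}\label{sum}
V_D=\frac{\rho_+\rho_-}{\delta}\sum_{s,h}A^{\sigma(s)}\phi(h(P_1))\,\phi(h(P_2))
\prod_{\rm circles}\left(-\frac{\{h_{\rm in}\}}{\{h_{\rm out}\}}\right)
\prod_{\rm hooks}\left(A^{h^2}X^{h/2}\right)^{\pm1}.
\end{equation}
Here $h_{\rm in}$ and $h_{\rm out}$ are the heights just inside and just outside the circle. In the last product, $h\in\{0,\pm2\}$ is the height of the marked point and the exponent is the sign of the hook.

\begin{lemma}
For all large $N$ we have $\langle D\rangle_N=V_D(A,A^{4N+4})$.
\end{lemma}

{\bf Proof.} Cut $O$ at infinity, replace $k$ by two parallel strands and smooth the $4b$ crossings. After a planar isotopy we may suppose that $k$ reaches both vertices from below.

On a generic horizontal line, fuse $O$ with the strands to its right, one after the other. The relevant skein space then has a basis indexed by sequences of colours $N+h_0,\dots,N+h_m$, with $h_0=h_m=0$ and $|h_i-h_{i-1}|=1$. We normalise this basis in the usual way. A minimum creates an interval with either admissible height, with coefficient $1$. A maximum gives zero unless the heights on its two sides agree. If they both equal $h$ and the height between them is $h'$, it has coefficient
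$$\Delta_{N+h'}/\Delta_{N+h}=-\{h'\}/\{h\}.$$
The contributions to a state are thus indexed by height functions, and each circle contributes the quotient $-\{h_{\rm in}\}/\{h_{\rm out}\}$. A hook is diagonal in this basis, with the entries (\ref{hook}).

A vertex is a linear form on the space spanned by the sequences of heights $(0,1,0)$ and $(0,-1,0)$. It vanishes on a minimum, because $k$ has colour $2$. Up to a scalar, it is therefore a maximum weighted by $\phi(h_1)$. The vertices absorb the projector of $k$. With this choice of scalar, the planar $\theta$-curve cut at infinity has the value $1/\rho_++1/\rho_-=\delta/(\rho_+\rho_-)$. Dividing by it gives (\ref{sum}). \hfill$\square$

\begin{proposition}\label{inv}
Up to a factor $\pm A^n$, the rational function $V_D(A,X)$ depends only on $(K,\tau)$. The mirror diagram $\widehat D$ satisfies $V_{\widehat D}(A,X)=V_D(A^{-1},X^{-1})$.
\end{proposition}

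{\bf Proof.} Two transvergent diagrams $D$ and $D'$ of the same pair have isotopic quotient $\theta$-curves. Their quotient diagrams are related by Reidemeister moves for graphs \cite{Kauffman}. Only curls and twists at a vertex change the bracket. By (\ref{twist}) they multiply it by $\mu_2$, $\mu_N$, $-A^{-4}$, $-A^4/\mu_N$ or the inverses of these. Hence
$$\langle D'\rangle_N=\pm A^n\mu_N^{\,m}\langle D\rangle_N,$$
where the sign, $n$ and $m$ do not depend on $N$.

If $V_D=0$ there is nothing more to prove. Otherwise the $A$-degrees of both brackets are affine functions of $N$ for large $N$, while the degree of $\mu_N$ is quadratic. So $m=0$ and $V_{D'}=\pm A^nV_D$.

Finally, taking the mirror image replaces $A$ by $A^{-1}$ in $\langle D\rangle_N$. \hfill$\square$

\medskip
{\bf Comment.} Formula (\ref{sum}) is an instance of the face model of Kirillov and Reshetikhin \cite{KR}. Doubling the quotient arc goes back to Sakuma's $\eta$-polynomial \cite{Sakuma}. Extreme states of doubled diagrams were used by Lickorish and Thistlethwaite \cite{LT}. For another polynomial invariant of strong inversions see \cite{CL}.

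\section{Lower bounds for the number of crossings}

\subsection{Two inequalities}

The degree of a rational function in one of its variables is the degree of the numerator minus that of the denominator. Put
$$\spn V_D=\deg_AV_D+\deg_AV_{\widehat D}.$$
By Proposition \ref{inv}, both $\spn V_D$ and $\deg_XV_D$ are invariants of $(K,\tau)$.

\begin{proposition}\label{bounds}
We have $\deg_XV_D\leq a$ and $\spn V_D\leq4(a+3b)$.
\end{proposition}

{\bf Proof.} Every $\{h\}$ has degree $1$ in $X$. So in (\ref{sum}) only the hooks contribute to the $X$-degree, and each contributes at most $1$.

Now $\deg_A\{h\}=2|h|$. The factor $\rho_+\rho_-/\delta$ and the two factors $\phi$ together have $A$-degree $-2$. A circle contributes $2(|h_{\rm in}|-|h_{\rm out}|)\leq2$. A positive hook contributes at most $4$, and a negative hook at most $0$. Thus a term of (\ref{sum}) has degree at most
$$\sigma(s)+2|s|-2+4a_+ .$$
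Changing an $A$-smoothing to a $B$-smoothing lowers $\sigma(s)$ by $2$ and changes $|s|$ by $\pm1$. So this bound is largest for the all-$A$ state of $\Gamma$. That state is the double of the all-$A$ state of the bare arc, and it has $2\alpha+1$ circles. The same reasoning applies to $\widehat D$. Therefore
\begin{equation}\label{two}
\deg_AV_D\leq4(b+\alpha+a_+),\qquad \deg_AV_{\widehat D}\leq4(b+\beta+a_-).
\end{equation}
We add these inequalities and use (\ref{dual}). \hfill$\square$

\subsection{The case of equality}

\begin{proposition}\label{equal}
Suppose that $c(D)=c_t(K,\tau)$ and that $\spn V_D=4(a+3b)$. Then $c(D)=c(K)$.
\end{proposition}

{\bf Proof.} By assumption, (\ref{dual}) and both inequalities (\ref{two}) are equalities.

\medskip
{\bf Step 1.} In the all-$A$ state of the bare arc, no negative hook sits on a closed circle.

Indeed, some term $(s,h)$ of (\ref{sum}) has degree $4(b+\alpha+a_+)$. Then $s$ is obtained from the all-$A$ state of $\Gamma$ by successive changes, each of which splits a circle in two. Moreover $|h_{\rm in}|=|h_{\rm out}|+1$ for every circle, so the value of $|h|$ at a point is the number of circles enclosing it. Finally $h=0$ at each negative hook. Hence the marked point of a negative hook is enclosed by no circle of $s$.

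Splitting a circle cannot decrease the number of circles which enclose a marked point. For the old circle contributes $0$ or $1$ to this number, and the two new circles contribute a number of the same parity. So the marked point of a negative hook is not enclosed in the all-$A$ state of $\Gamma$ either. But if the hook sat on a closed circle, its marked point would lie inside both copies of that circle.

\medskip
{\bf Step 2.} The all-$A$ and all-$B$ states of $D$ together have $c(D)+2$ circles.

Give the $A$-smoothing to the crossings off the axis, and smooth those on the axis parallel to it. There are then $2\alpha+1$ circles, exactly one of which meets the axis. By Step 1, each negative crossing joins a point of this circle to the symmetric point. These chords are parallel, so switching each of them adds one circle.

The all-$A$ state of $D$ thus has $2\alpha+1+a_-$ circles. By the same argument for $\widehat D$, the all-$B$ state has $2\beta+1+a_+$ circles. The sum is $2b+a+2$.

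\medskip
{\bf Step 3.} The diagram $D$ has no nugatory crossing.

A nugatory crossing off the axis could be removed together with its symmetric partner. One on the axis could be removed by turning one side of it about the axis. Both moves are equivariant and would lower $c(D)$. They are detailed in the proof of \cite[Lemma 2.4]{Lisca}, and their construction does not use alternation.

\medskip
{\bf Step 4.} A connected diagram with the property of Step 2 is a connected sum of alternating diagrams \cite[Chapter 5]{Lickorish}. By Step 3 the summands are reduced. The Jones polynomial of $K$ therefore has breadth $c(D)$, and so $c(D)=c(K)$. \hfill$\square$

\section{The bracket of a two-bridge knot}

\subsection{Two matrices}

Put $t=A^4$ and $z=t-t^{-1}$. A horizontal line meets the quotient of a symmetric plat in three strands, of colours $N,2,2$. The skein space with total colour $N$ has a basis $e_+,e_0,e_-$, in which the first two strands are fused into the colours $N+2$, $N$, $N-2$.

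We scale this basis so that a minimum joining the last two strands is the vector $u=e_++e_0+e_-$. The cap at the top is then the linear form $\kappa$ whose coefficients are the quotients $\Delta_{N+h}/\Delta_N$ for $h=2,0,-2$, namely
$$\kappa_0=1,\qquad \kappa_\pm=\frac{tX^{\pm1}-t^{-1}}{X^{\pm1}-1}.$$
The bottom of the plat is a multiple of $e_0$. Since $\kappa(e_0)=1$, the normalisation of $V_D$ amounts to taking $e_0$ itself.

By (\ref{hook}) a positive hook acts by the diagonal matrix $H$ with entries $H_0=1$ and $H_\pm=tX^{\pm1}$. Let $S$ be the matrix of a positive crossing of the two strands of $k$. To compute $V_D$ for the plat of $g$, we substitute $H$ for $L$ and $S^{-1}$ for $R$, apply the resulting matrix to $e_0$, and evaluate $\kappa$.

By (\ref{twist}) the eigenvalues of $S$ are $t^{-2}$, $-t^{-1}$ and $t$. The first belongs to $u$, and the other two belong to the kernel of $\kappa$. We have $\kappa(u)=t+1+t^{-1}$. Also, the full twist $(\sigma_1^2\sigma_2)^2$ acts by $\mu_2^{-2}$, and each of its two hooks receives a factor $\mu_2$. Hence
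$$S-S^{-1}=z(I-u\kappa),\qquad S^{-1}=HSH,\qquad Su=t^{-2}u .$$
These relations determine $S$:
\begin{equation}\label{S}
S_{ij}=\frac{z(I_{ij}-\kappa_j)}{1-H_iH_j}\quad\text{for }(i,j)\neq(0,0),\qquad S_{00}=t^{-2}-S_{0+}-S_{0-}.
\end{equation}

Let $v(x)$ be the vector obtained from $e_0$ by the braid of the canonical plat of $x$. Let $w(x)$ be the corresponding vector for the mirror image. They are computed by the following rules, the last of which comes from (\ref{M}):
\begin{equation}\label{rules}
\begin{array}{c|cccc}
 & 1/2 & L(x) & R(x) & M(x)\\ \hline
v & S^{-1}e_0 & Hv(x) & S^{-1}v(x) & HS\,w(x)\\
w & Se_0 & H^{-1}w(x) & S\,w(x) & H^{-1}S^{-1}v(x)
\end{array}
\end{equation}
For the canonical plat $D$ we have $V_D=\kappa(v(x))$ and $V_{\widehat D}=\kappa(w(x))$.

\subsection{The two degrees}

\begin{proposition}\label{span}
The canonical plat $D$ of $x>1$ satisfies
$$\spn V_D=4(3+l+3r+3d).$$
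\end{proposition}

{\bf Proof.} In this proof degrees are taken in $t$, over the field $\mathbb Q(X)$. The symbol $\sim$ means equality of leading terms. We have $\kappa_\pm\sim tX^{\pm1}/(X^{\pm1}-1)$. Formula (\ref{S}) gives
\begin{equation}\label{lead}
S_{ij}\sim\frac{t\kappa_j}{H_iH_j},\qquad (S^{-1})_{ij}\sim t\kappa_j .
\end{equation}
This holds for $(i,j)=(0,0)$ too, because $S_{0+}+S_{0-}\sim-t$.

We distinguish two types of vector.

{\bf Type I, of level $m$:} $v_\pm\sim\lambda t^mX^{\pm n}$ for some non-zero $\lambda\in\mathbb Q(X)$ and some integer $n\geq0$, and $\deg v_0\leq m$.

{\bf Type II, of level $m$:} $\deg w_0=m$ and $\deg w_\pm\leq m-1$.

\medskip
Let $v$ be of Type I and level $m$. Then
$$\kappa(v)\sim\lambda t^{m+1}\,\frac{X^{n+1}-X^{-n}}{X-1},$$
which has degree $m+1$. By (\ref{lead}), all three coordinates of $S^{-1}v$ have the same leading term as $t\kappa(v)$. It follows that:
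\\ a) $Hv$ is of Type I and level $m+1$;
\\ b) $S^{-1}v$ is of Type I and level $m+2$;
\\ c) $H^{-1}S^{-1}v$ is of Type II and level $m+2$.

\medskip
Let $w$ be of Type II and level $m$. By (\ref{lead}) we have $(Sw)_0\sim tw_0$ and $(Sw)_\pm\sim X^{\mp1}w_0$. It follows that:
\\ d) $H^{-1}w$ is of Type II and level $m$, and $\kappa(H^{-1}w)\sim w_0$;
\\ e) $Sw$ is of Type II and level $m+1$;
\\ f) $HSw$ is of Type I and level $m+1$.

\medskip
The vector $v(1/2)$ is of Type I and $w(1/2)$ is of Type II, both of level $1$. By (\ref{rules}) and induction, $v(x)$ is always of Type I and $w(x)$ is always of Type II. The sum of their levels grows by $1$ for a letter $L$, and by $3$ for a letter $R$ or $M$.

The degree of $\kappa(v(x))$ is the level of $v(x)$ plus one. Since $x>1$, the last letter applied is $L$. By d), the degree of $\kappa(w(x))$ is then the level of $w(x)$. The two degrees add up to $3+l+3r+3d$. \hfill$\square$

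\begin{proposition}\label{degX}
The canonical plat $D$ of $x$ satisfies $\deg_XV_D=l+d$.
\end{proposition}

{\bf Proof.} Let $X$ tend to infinity. In the order $e_+,e_0,e_-$, formula (\ref{S}) gives
$$\kappa\to(t,\ 1,\ t^{-1}),\qquad
S^{-1}\to\begin{pmatrix} z(t-1)&z&1\\ zt&1&0\\ t^2&0&0\end{pmatrix}.$$
Call $\xi\in\mathbb Q(t)^3$ {\bf positive} if $\xi_+>0$, $\xi_0\geq0$ and $\xi_-\geq0$ for all real $t>1$. We claim that $X^{-l-d}v(x)$ tends to a positive vector multiplied by a non-zero element of $\mathbb Q(t)$. The limit of $\kappa$ does not vanish on a positive vector, so the claim proves the proposition.

For $x=1/2$ the limit is $(z,1,0)$. A letter $R$ keeps the degree and preserves positivity. A letter $L$ raises the degree by one and makes the limit a non-zero multiple of $e_+$.

For a letter $M$, consider the operation which replaces $t$ by $t^{-1}$ and exchanges $e_+$ and $e_-$. It fixes $e_0$ and $\kappa$, and it sends $H$ to $H^{-1}$. By (\ref{S}) it sends $S$ to $S^{-1}$. So it exchanges $v$ and $w$.

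Now the last coordinate of $S^{-1}v(x)$ has the same degree as $v(x)$, because of the entry $t^2$ of the limit matrix. Hence $w(M(x))=H^{-1}S^{-1}v(x)$ has degree one more than $v(x)$, and its leading coefficient is a non-zero multiple of $e_-$. The same is then true of $v(M(x))$, with $e_+$ in place of $e_-$. \hfill$\square$

\subsection{Completion of the proof of Lamm's Conjecture}

{\bf Proof of part i) of the Defect Theorem.} The upper bound and the case $d=0$ follow from Proposition \ref{upper}. Suppose that $d\geq1$, and let $D$ be any transvergent diagram of $(K,\tau_x)$ with the least number of crossings.

The span and the $X$-degree of $V_D$ can be computed on the canonical plat. Propositions \ref{bounds}, \ref{span} and \ref{degX} give
\begin{equation}\label{key}
a\geq l+d,\qquad a+3b=3+l+3r+3d+\eta
\end{equation}
for some integer $\eta\geq0$. Consequently
$$3c(D)=2(a+3b)+a\ \geq\ 6+3l+6r+7d+2\eta=3c(K)+d+2\eta .$$
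In particular $c(D)>c(K)$. Proposition \ref{equal} now excludes $\eta=0$. Hence $3c(D)\geq3c(K)+d+2$. \hfill$\square$

\begin{definition}
The {\bf defect} $d(K)$ of the knot $K=K(p,q)$ is $0$ if $q^2\equiv1\pmod p$. Otherwise it is the minimum of $d(p/q')$ over the even integers $q'$ such that $0<q'<p$ and $q'\equiv\pm q^{\pm1}\pmod p$. There are at most two such integers.
\end{definition}

\begin{corollary}\label{knots}
Let $K$ be a two-bridge knot. If $d(K)=0$, then $c_t(K)=c(K)$. Otherwise
$$\frac{d(K)+2}{3}\ \leq\ c_t(K)-c(K)\ \leq\ d(K).$$
In particular, $c_t(K)=c(K)+1$ if and only if $d(K)=1$.
\end{corollary}

{\bf Proof.} Let $K=K(p,q)$ with $0<q<p$. Suppose first that $q^2\equiv1$. The fraction $p/q$ has a unique positive expansion of odd length. Its reverse represents $p/q^*$, where $0<q^*<p$ and $qq^*\equiv1$. So the expansion is a palindrome. Its central term is odd, since otherwise $p$ would be even. This is Case 2) of the conjecture, and $c_t(K)=c(K)$ by \cite[Proposition 4.1]{Lamm}.

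Suppose now that $q^2\not\equiv1$. By Theorem \ref{sak}, every strong inversion of $K$ is some $\tau_x$. The map $R$ changes the denominator by $2p$, so by Lemma \ref{plat} we may assume $|x|>1$. Mirror images have the same equivariant crossing number. By Schubert's classification of two-bridge knots, $c_t(K)$ is thus the minimum of $c_t(K(p,q'),\tau_{p/q'})$ over the integers $q'$ of the definition. We apply part i) of the Defect Theorem. \hfill$\square$

\begin{corollary}
Lamm's Conjecture holds.
\end{corollary}

{\bf Proof.} Suppose that $c_t(K)=c(K)$, so that $d(K)=0$. If $q^2\equiv1$, we have just seen that Case 2) occurs. Otherwise $K$ or its mirror image has a fraction $x>1$ whose canonical word contains no $M$. Since $1/2=R(\infty)$, there are positive integers $m_i,n_i$ such that
$$x=L^{m_1}R^{n_1}\cdots L^{m_j}R^{n_j}(\infty)=[m_1,2n_1,\dots,m_j,2n_j].$$
This is Case 1). \hfill$\square$

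\section{A checkerboard surface and exact values}

The ends of $k$ divide $O$ into two halves. Each half forms with $k$ a {\bf quotient knot} of $(K,\tau)$. Seifert surfaces of these knots are used in \cite{HHS} to study the equivariant genus. Here we allow non-orientable surfaces as well. For a knot $J$, let $\gamma(J)$ be the least first Betti number of a connected surface in $S^3$ bounded by $J$, orientable or not.

\begin{lemma}\label{surf}
Let $J$ be a quotient knot of $(K,\tau)$. Every transvergent diagram of $(K,\tau)$ satisfies $b\geq\gamma(J)$.
\end{lemma}

{\bf Proof.} Let $J=k\cup O_1$, where $O_1$ is a half of $O$. The hooks on the other half play no role in $J$.

The bare arc and $O_1$ form a diagram with $b$ crossings. Colour its regions as a checkerboard, so that the region immediately to the right of $O_1$ is black. The black surface is connected and has first Betti number at most $b$.

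Now restore the hooks on $O_1$. Each hook adds two crossings, cuts a black region in two, and creates a black bigon to the left of $O_1$. The Euler characteristic of the black surface is unchanged. In the end its boundary is $J$. \hfill$\square$

\medskip
We need two facts from Hirasawa and Teragaito \cite{HiT}, whose work rests on that of Hatcher and Thurston \cite{HT}. Consider the expansions with integer terms
$$\frac qp=n+\cfrac{1}{n_0-\cfrac{1}{n_1-\cdots-\cfrac1{n_m}}}\ .$$
1) The least possible length $m+1$ is equal to $\gamma(K(p,q))$.
\\
2) An expansion has least length if no $n_i$ is $0$ or $\pm1$, and no block of consecutive terms is $\pm(2,3,\dots,3,2)$. The blocks $\pm(2,2)$ are included here.

\medskip
{\bf Proof of part ii) of the Defect Theorem.} Let $J$ be the quotient knot of the canonical plat which contains the half of $O$ carrying the hooks. It is a plat in which $L$ and $R$ act on fractions by $y\mapsto y+2$ and $y\mapsto y/(y+1)$. So $J$ is the two-bridge knot with fraction $y=2x$.

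In the coordinate $y$ the starting point is $1$, and the three letters act by
$$y+2,\qquad 1-\frac1{y+1},\qquad 1+\frac1{y+1}.$$
Write the canonical word as $L^{j_0}Y_1L^{j_1}\cdots Y_mL^{j_m}$. Here $m=r+d$, each $Y_i$ is $R$ or $M$, and $j_0\geq1$. The formulas give an expansion of $1/y$ as above, with $n=0$ and
$$n_0=2j_0+1,\qquad |n_i|=2j_i+2\quad(i\geq1).$$
The terms $n_{i-1}$ and $n_i$ have the same sign exactly when $Y_i=R$.

Only $n_0$ is odd, so a forbidden block must be $\pm(2,2)$. Such a block requires $Y_i=R$ and $j_{i-1}=j_i=0$ for some $i$, which our hypothesis excludes. Hence $\gamma(J)=1+r+d$.

By Lemma \ref{surf} and Propositions \ref{bounds} and \ref{degX}, every transvergent diagram of $(K,\tau_x)$ has $b\geq1+r+d$ and $a\geq l+d$. Therefore $a+2b\geq2+l+2r+3d=c(K)+d$. \hfill$\square$

\begin{corollary}
Let $F_j$ be the Fibonacci numbers, with $F_1=F_2=1$. For every odd $n\geq1$, the knot $K=K(F_{3n+4},F_{3n+3})$ satisfies
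$$c(K)=3n+3,\qquad c_t(K)=4n+3 .$$
In particular $c_t-c$ is unbounded on two-bridge knots.
\end{corollary}

{\bf Proof.} We have $L(1/2)=3/2$ and $LM(x)=[1,1,1,x]$. So the canonical word of $p/q=F_{3n+4}/F_{3n+3}$ is $(LM)^nL$. For odd $n$, Cassini's identity gives $q^2\equiv-1\pmod p$. Thus $q$ is the only integer $q'$ which occurs in the proof of Corollary \ref{knots}. Proposition \ref{upper} and part ii) of the Defect Theorem give the two values. \hfill$\square$

\medskip
{\bf Comments.} 1) For $n=1$ we recover $c_t(6_3)=7$. For $n=3$ we obtain the knot $K(233,144)$, with $c=12$ and $c_t=15$.
\\
2) For a prescribed inversion $\tau_x$ the gap can be larger. Proposition \ref{upper} gives $c(K)\geq3+2d$, and hence $c_t(K,\tau_x)\leq\frac32(c(K)-1)$. By part ii) of the Defect Theorem, equality holds for all the words $LM^n$.

\begin{thebibliography}{99}

\bibitem{CL} C. Collari and P. Lisca, A polynomial invariant of strongly involutive links, arXiv:2606.21471.

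\bibitem{HT} A. Hatcher and W. Thurston, Incompressible surfaces in 2-bridge knot complements, Invent. Math. 79 (1985), 225--246.

\bibitem{HHS} M. Hirasawa, R. Hiura and M. Sakuma, Invariant Seifert surfaces for strongly invertible knots, in Essays in Geometry, EMS Press, 2023, 325--349.

\bibitem{HiT} M. Hirasawa and M. Teragaito, Crosscap numbers of 2-bridge knots, Topology 45 (2006), 513--530.

\bibitem{Kauffman} L. Kauffman, Invariants of graphs in three-space, Trans. Amer. Math. Soc. 311 (1989), 697--710.

\bibitem{KL} L. Kauffman and S. Lins, Temperley--Lieb Recoupling Theory and Invariants of 3-Manifolds, Ann. of Math. Studies 134, Princeton, 1994.

\bibitem{KR} A. Kirillov and N. Reshetikhin, Representations of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links, in Infinite-dimensional Lie Algebras and Groups, World Scientific, 1989, 285--339.

\bibitem{Lamm} C. Lamm, Symmetric diagrams for all strongly invertible knots up to 10 crossings, arXiv:2210.13198v2.

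\bibitem{Lickorish} W. B. R. Lickorish, An Introduction to Knot Theory, Graduate Texts in Math. 175, Springer, 1997.

\bibitem{LT} W. B. R. Lickorish and M. Thistlethwaite, Some links with non-trivial polynomials and their crossing-numbers, Comment. Math. Helv. 63 (1988), 527--539.

\bibitem{Lisca} P. Lisca, On alternating transvergent diagrams, arXiv:2612.38917.

\bibitem{Nanasawa} J. Nanasawa, Equivariant crossing numbers for two-bridge knots, arXiv:2304.00540.

\bibitem{Romik} D. Romik, The dynamics of Pythagorean triples, Trans. Amer. Math. Soc. 360 (2008), 6045--6064.

\bibitem{Sakuma} M. Sakuma, On strongly invertible knots, in Algebraic and Topological Theories (Kinosaki, 1984), Kinokuniya, 1986, 176--196.

\end{thebibliography}

\end{document}
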